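\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Aspherical ends and quadratic decay]{Aspherical ends of manifolds of positive scalar curvature with quadratic decay}
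\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23; Secondary 53C21, 53C27}

\begin{abstract}
We study ends of complete manifolds whose scalar curvature is at least $C/r^2$ at infinity, where $C>0$ is arbitrary. In every dimension, a closed nonpositively curved manifold is the cross-section of such an end if and only if it is flat. For a large class of aspherical cross-sections, the fundamental group must be virtually polycyclic. Consequently, arithmetic manifolds of $\Q$-rank two carry no such metric. The main tool is a duality that turns a nonzero Dirac index into a vector field whose flow expands the area of every hypersurface.

These results follow from a homological obstruction that applies to ends of arbitrary topological type. For spin ends over a hyperbolic group, it is the only obstruction up to rational bordism.
\end{abstract}

\maketitle

\section{Introduction}

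Much of the topology of closed manifolds with positive scalar curvature $R>0$ is now understood. Such manifolds are rationally inessential \cite{OAI}, and in the spin case their higher $\hat A$-genera vanish \cite{MWXYZ}. These obstructions treat all aspherical manifolds alike.

At infinity in an open manifold, the picture depends on how fast $R$ decays. Following \cite{BGS}, $R$ has \emph{at most $C$-quadratic decay} if $R>C/r^2$ outside a compact set, where $r$ is the distance to a basepoint. Gromov \cite[Section 3.6.1]{Gro} predicted that there is a critical value of $C$, and Chen identified it.

\begin{theorem}[\cite{Chen}]\label{thm:chen}
Let $3\le n\le 7$. A complete orientable $n$-manifold of positive scalar curvature with at most $C$-quadratic decay for some $C>\frac{n-1}{n}$ is exhausted by compact domains whose boundaries admit positive scalar curvature. For each $C<\frac{n-1}{n}$, this fails on $\R^2\times\T^{n-2}$.
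\end{theorem}

Wang and Zhu \cite{WZ} then showed, in all dimensions $n\ge3$, that above Chen's constant the manifold admits a complete metric of uniformly positive scalar curvature. Below the constant, some aspherical manifolds do occur at infinity. In dimension three, You and Zhang \cite{YZ1,YZ2} proved that the torus is the only orientable one, as part of their solution of Yau's classification problem. In higher dimensions the basic problem is the following.

\begin{question}[{cf.\ \cite[Section 4]{Lott}}]\label{q}
For which closed manifolds $Y$ does $Y\times[0,\infty)$ carry a complete metric of positive scalar curvature, and how slowly can the curvature decay?
\end{question}

Lott \cite{Lott} constructed such metrics on circle bundles over manifolds with $R\ge0$, including the Heisenberg nilmanifolds. He also observed that the usual index obstructions do not distinguish a torus from a surface of higher genus. In this paper we obtain an obstruction that does, in all dimensions, under a hypothesis that covers every decay constant.

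\begin{definition}
An \emph{end} is a complete Riemannian manifold $E$ with compact boundary, each component of which meets $\partial E$. Let $r$ be the distance to $\partial E$, or to a basepoint in the case of an open manifold. The scalar curvature has \emph{slow decay} if $R\ge\kappa(r)$ outside a compact set, for some positive nonincreasing function $\kappa$ with
\[
\int^\infty r\,\kappa(r)\,dr=\infty .
\]
\end{definition}

Examples are $\kappa=C/r^2$, for any $C>0$, and $\kappa=1/(r^2\log r)$.

\begin{theorem}\label{thm:main}
Let $Y$ be a closed aspherical manifold. Assume that every amenable subgroup of $\pi_1(Y)$ is virtually polycyclic, and that either $\pi_1(Y)$ coarsely embeds in Hilbert space or $Y$ is nonpositively curved. If $Y\times[0,\infty)$ admits a complete metric whose scalar curvature has slow decay, then $\pi_1(Y)$ is virtually polycyclic.
\end{theorem}

There is no spin hypothesis, and no assumption on the Ricci curvature, injectivity radius or volume growth. In nonpositive curvature we get a complete classification: only the flat examples of Theorem \ref{thm:chen} and their analogues survive.

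\begin{corollary}\label{cor:npc}
Let $Y$ be a closed connected nonpositively curved manifold, and let $M^n$ be $Y\times[0,\infty)$ or $Y\times\R^2$. The following are equivalent.
\begin{enumerate}
\item $M$ admits a complete metric whose scalar curvature has slow decay.
\item $M$ admits a complete metric of positive scalar curvature with at most $C$-quadratic decay for every $C<\frac{n-1}{n}$.
\item $Y$ is flat.
\end{enumerate}
\end{corollary}

Block and Weinberger \cite{BW} proved that an arithmetic locally symmetric manifold admits a complete metric of uniformly positive scalar curvature exactly when its $\Q$-rank is at least three. We strengthen their obstruction in the borderline case.

\begin{corollary}\label{cor:arith}
An arithmetic locally symmetric manifold of $\Q$-rank two admits no complete metric whose scalar curvature has slow decay.
\end{corollary}

These results come from a homological obstruction. Let $\Gamma$ be a countable group, $P$ a nonempty $\Gamma$-set, and $V$ a $\Q\Gamma$-module. An equivariant alternating cocycle $\omega\colon P^3\to V$ defines a class $[\omega]\in H^2(\Gamma;V)$.

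\begin{definition}\label{def:thick}
A closed oriented manifold $N$ with a map $f\colon N\to B\Gamma$ is \emph{thick} if there are $P,V,\omega$ as above such that every amenable subgroup of $\Gamma$ has a finite orbit in $P$, and
\[
[\omega]\cap f_*\big(\hat A(N)\cap[N]\big)\ne0\quad\text{in }H_*(\Gamma;V).
\]
A map $f\colon M\to B\Gamma$ from an oriented manifold is \emph{admissible} if $w_2(M)$ is the pullback of the class of a central extension $\hat\Gamma$ of $\Gamma$ by $\Z/2$ whose Baum--Connes assembly map into $K_*(C^*_r\hat\Gamma)$ is rationally injective.
\end{definition}

The injectivity holds if $\Gamma$ is the fundamental group of a closed nonpositively curved manifold \cite{Kas}, or coarsely embeds in Hilbert space \cite{STU}.

\begin{theorem}\label{thm:general}
Let $E$ be an oriented end of dimension $n\ge3$ with an admissible map $E\to B\Gamma$. If the scalar curvature of $E$ has slow decay, then $\partial E$ is not thick.
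\end{theorem}

Here $E$ need not be a product, and it may have infinitely many topological ends. For hyperbolic groups the obstruction is rationally complete.

\begin{corollary}\label{cor:hyp}
Let $\Gamma$ be a hyperbolic group, $n\ge3$, and $x\in\Omega^{\mathrm{spin}}_{n-1}(B\Gamma)$. The following are equivalent.
\begin{enumerate}
\item A positive multiple of $x$ is represented by the boundary of a spin end over $B\Gamma$ whose scalar curvature has slow decay.
\item The same holds with $R>0$ and at most $C$-quadratic decay for every $C<\frac{n-1}{n}$.
\item The higher $\hat A$-genera of $x$ given by $H^k(\Gamma;\Q)$ vanish for all $k\ge2$.
\end{enumerate}
\end{corollary}

For example, $K3\times\T^2$ is the cross-section of an end with slow decay, while $K3\times\Sigma_g$ with $g\ge2$ is not.

\begin{remark}
Question \ref{q} is not settled in full. The proof does not cover metrics that merely satisfy $R\ge0$. It also does not decide which polycyclic groups occur; in particular it says nothing about Sol manifolds.
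\end{remark}

We now describe the proof of Theorem \ref{thm:general}. We add to the Dirac operator the potential $\tr q$, where $q$ is a nonnegative symmetric tensor. Witten's identity \cite{Wit} gives a lower bound for the square of this operator that is \emph{linear} in $q$. If the index is nonzero, convex duality produces a vector field whose flow expands the area of every hypersurface. Its support has two properties: each component of a neighborhood has amenable image in $\Gamma$, and the complement is mean convex.

We remove the support and double what remains. The double is again thick, and satisfies almost the same curvature bound. Each removal takes a definite volume out of a fixed compact set, so the process cannot continue forever.

Several ingredients are adapted from earlier work. Doubling along a mean convex boundary is due to Gromov--Lawson \cite{GL} and Almeida \cite{Alm}. The covering of the double is Davis's reflection trick \cite{Dav}, and the cocycle on it comes from the median construction of \cite{Buc}. Hahn--Banach duality was applied to minimal foliations by Sullivan \cite{Sul}, and the smoothing of mean convex sets is in the spirit of \cite{GroPS}. The connection between amenability and the Cheeger constant of a covering goes back to Brooks \cite{Bro}. In dimension three, twisted Dirac operators are applied to ends in \cite{YZ2}.

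Section 2 contains the doubling construction. Section 3 constructs the expanding vector field and studies its support. Section 4 proves Theorem \ref{thm:general}, and then Theorem \ref{thm:main} and the corollaries.

\section{The doubling construction}

We identify maps $M\to B\Gamma$ with principal $\Gamma$-bundles $X\to M$, and denote preimages in $X$ by a tilde. Manifolds may be disconnected. Euclidean balls have positive mean curvature.

Let $Z\subset M$ be a closed smooth domain. A \emph{defining function} for $Z$ is a smooth $F$ with $Z=\{F\ge0\}$ and with $0$ a regular value. The double of $Z$ is the hypersurface
\[
M'=\{(x,t)\in M\times\R: t^2=F(x)\},
\]
with projection $\pr\colon M'\to M$.

\begin{proposition}\label{prop:top}
Let $X\to M$ be an admissible principal $\Gamma$-bundle, and let $\rho\colon M\to\R$ be a proper function with thick regular level sets. Suppose that every component of $X\setminus\tilde Z$ has amenable stabilizer in $\Gamma$. Then $M'$ carries an admissible principal $\Gamma'$-bundle $X'$ for which the regular level sets of $\rho\circ\pr$ are thick.

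If the action on $X$ extends to a group $G\rhd\Gamma$ preserving $\tilde Z$, then the action on $X'$ extends to a group $G'\rhd\Gamma'$ with $G'/\Gamma'=G/\Gamma\times\Z/2$. The last factor acts on $M'$ by $t\mapsto-t$.
\end{proposition}

\begin{proof}
Let $W$ be the free product of groups $\langle s_C\rangle\cong\Z/2$, one for each component $C$ of $X\setminus\tilde Z$. Let $W^+$ be the subgroup of even words. Put
\[
X'=(W\times\tilde Z)/\!\sim,\qquad (w,x)\sim(ws_C,x)\ \text{ for }x\in\partial C .
\]
The group $G'=W\rtimes G$ acts on $X'$. Its subgroup $\Gamma'=W^+\rtimes\Gamma$ acts freely and properly, with quotient $M'$. We orient $M'$ by the sheet covered by the even copies of $\tilde Z$.

The Cayley graph $\cT$ of $W$ is a tree on which $\Gamma'$ acts without inversions. Each vertex stabilizer maps isomorphically to $\Gamma$, and the edge stabilizers are amenable.

Since $TM'$ is stably isomorphic to $\pr^*TM$, the class $w_2(M')$ comes from the extension $\hat\Gamma'=W^+\rtimes\hat\Gamma$. Assembly is an isomorphism for amenable groups \cite{HK}, and it is compatible with Pimsner's exact sequence for an action on a tree \cite{Pim,OO}. By the five lemma it is rationally injective for $\hat\Gamma'$. So $X'$ is admissible.

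Let $P,V,\omega$ be as in Definition \ref{def:thick}. Extend $\omega$ affinely in each variable to the set $\bar P$ of finitely supported rational probability measures on $P$. The stabilizer of each $C$ has a finite orbit in $P$, so there is an equivariant assignment $C\mapsto p_C\in\bar P$.

Set $P'=(W\times P)\sqcup\partial\cT$. An amenable group acting on $\cT$ fixes a vertex, an end, or a pair of ends. Hence every amenable subgroup of $\Gamma'$ has a finite orbit in $P'$.

For a vertex $v$, define $\pi_v\colon P'\to\bar P$ as follows. Let $\pi_v(v,p)=p$. Any other $x\in P'$ determines a vertex different from $v$ or an end. If the path from $v$ to it begins with the edge $(v,vs_C)$, let $\pi_v(x)=p_C$. Put
\[
\omega'(x,y,z)=\sum_{v\in W^+}\omega(\pi_vx,\pi_vy,\pi_vz).
\]
A term vanishes if two of the three points lie in the same component of the complement of $v$. So at most one term is nonzero. Thus $\omega'$ is a $\Gamma'$-equivariant alternating cocycle with values in $V$.

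Choose a regular value of both $\rho$ and $\rho|_{\partial Z}$, with level sets $N\subset M$ and $N'\subset M'$. Take an ordered triangulation of $N$ in which $N\cap Z$ is a subcomplex, so fine that each lifted simplex meets at most one $\overline C$. Label the vertices of $\tilde N$ by an equivariant map $\ell$ to $\bar P$, with $\ell=p_C$ on $\overline C$. The cochain $\omega\circ\ell$ represents $[\omega]$ on $N$, and it vanishes outside $Z$.

In the cover of $N'$, give the vertex $(w,x)$ the label $(w,\ell(x))$. For vertices on the walls, use the representative with $w$ even. The resulting cochain equals $\omega\circ\ell$ on the even copies. It vanishes on the odd copies, because there each $\pi_v$ with $v$ even is constant on the labels of a simplex. Comparing cap products simplex by simplex gives
\[
\pr_*([\omega']\cap[N'])=[\omega]\cap[N]\quad\text{in }H_*(N;V).
\]
Since $\hat A(N')=\pr^*\hat A(N)$, the map $\Gamma'\to\Gamma$ sends the invariant of $N'$ to that of $N$. So $N'$ is thick, and by bordism so is every regular level set.
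\end{proof}

We also need to record how much curvature the doubling creates near the wall. Give $M'$ the induced metric, with scalar curvature $R'$ and unit normal $\bn$, and put $\eta=|\langle\bn,\partial_t\rangle|$.

\begin{proposition}\label{prop:metric}
Let $h$ and $\varsigma$ be positive continuous functions on $M$, and let $\theta>0$. Suppose that $\partial Z$ has mean curvature $H\ge h$. Then $F$ can be chosen so that
\[
R'\ge R-\varsigma+h\Big(|\nabla\eta|+\frac{1-\eta^2}{\theta}\Big).
\]
It can be chosen invariant under a given finite group of isometries preserving $Z$.
\end{proposition}

\begin{proof}
Fix an invariant defining function $f$, and let $F=\varepsilon f$. Here $\varepsilon=\varepsilon_1^{40}$, where $\varepsilon_1>0$ is invariant and small in the fine $C^2$ topology. Put
\[
\lambda=1+|\nabla\log\varepsilon|^2+|\nabla^2\log\varepsilon|.
\]
In this proof, $O(1)$ denotes a locally bounded quantity, with bound independent of $\varepsilon_1$. We write $o(1)$ for a quantity that can be made smaller than any given positive continuous function. Then $\lambda^2\varepsilon^{1/8}=o(1)$ and $|\nabla F|+|\nabla^2F|=O(\varepsilon\lambda)$.

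Let $L=(4F+|\nabla F|^2)^{1/2}$ and $c=|\nabla F|/L=(1-\eta^2)^{1/2}$. The second fundamental form of $M'$ is
\[
\frac{2\,dt^2-\nabla^2F}{L}=a\,e\otimes e+b,\qquad a=\frac{2c^2}{L},\quad |b|\le\frac{|\nabla^2F|}{L},
\]
where $e$ is a unit vector orthogonal to the level sets of $t$. Also $|\nabla\eta|\le(a+|b|)c$.

Where $f\ge\varepsilon^{1/4}$, we have $L\ge\varepsilon^{5/8}$. So $a$, $|b|$ and $c$ are $o(1)$, and the claim follows from the Gauss equation.

The set $\{0\le f\le\varepsilon^{1/4}\}$ is a thin collar of $\partial Z$. There $|\nabla F|=\varepsilon|\nabla f|(1+o(1))$, and the level sets of $F$ have mean curvature at least $h-o(1)$. Hence
\[
|b|=O(\lambda c),\qquad c^4=\tfrac12|\nabla F|\,ac=O(\varepsilon)\,ac,\qquad \tr_{e^\perp}b\ge(h-o(1))c .
\]
The Gauss equation gives $R'\ge R+(2h-o(1))\,ac-O(\lambda^2c^2)$. On the other hand,
\[
|\nabla\eta|+\frac{c^2}{\theta}\le ac+O(\lambda c^2),\qquad O(\lambda^2c^2)\le\tfrac12h\,ac+O(\lambda^4\varepsilon).
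\]
The claim follows.
\end{proof}

\section{Amenable regions via expanding vector fields}

Let $E$ be an end of odd dimension $n\ge3$ whose scalar curvature has slow decay. We first fix some functions and constants that will not change under doubling.

Attach $\partial E\times(-\infty,0]$ to $E$, and extend the metric so that it is a product near $-\infty$. Call the result $M_0$, with scalar curvature $R_0$. Choose a smooth proper function $\rho\colon M_0\to\R$ with $|\nabla\rho|\le1$, which tends to $-\infty$ on the cylinder and satisfies $r/2\le\rho\le r$ far out in $E$.

We have $\int^\infty t\min\{\kappa(2t),t^{-2}\}\,dt=\infty$. Indeed, whenever $\kappa(2t)\ge t^{-2}$, the interval $[t/2,t]$ contributes at least $3/8$. So there is a smooth positive nonincreasing function $\sigma$ on $\R$, constant on $(-\infty,0]$, with
\[
R_0\ge\sigma(\rho)\ \text{ for large }\rho,\qquad \int_0^\infty\sigma\,dt<\infty,\qquad\int_0^\infty t\sigma\,dt=\infty .
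\]
Choose a smooth positive nonincreasing function $h$ on $\R$, constant on $(-\infty,0]$, with
\[
h(0)^2\ge\sigma(0)-\inf R_0,\qquad h(t)=\frac1{32n}\int_t^\infty\sigma\quad\text{for large }t .
\]
Then $\int_0^\infty h=\infty$, and $|h'|/\sigma$ is bounded. We also write $\sigma,h,h'$ for their compositions with $\rho$. There are constants $t_0,C_0>0$ such that
\begin{equation}\label{eq:base}
\tfrac14R_0+3h^2\one_{\{\rho\le0\}}-2n|h'|\ge\tfrac3{16}\sigma-C_0\one_{K_0},\qquad K_0=\{|\rho|\le t_0\}.
\end{equation}
Put $K_1=\{|\rho|\le t_0+1\}$ and
\[
\theta=\frac{\min\{\sigma(t_0+1)/16,\ h(t_0+1)/4\}}{2(C_0+1)} .
\]
By the Sobolev and H\"older inequalities, there is $\delta>0$ such that
\[
\int_A\varphi\le\theta\int_{K_1}(|\nabla\varphi|+\varphi)
\]
for all $0\le\varphi\in W^{1,1}_{\rm loc}(M_0)$ and all compact $A\subset K_0$ with $\vol A\le\delta$.

\begin{definition}
A \emph{stage} consists of a Riemannian $n$-manifold $(M,g)$ without boundary, a smooth proper $1$-Lipschitz map $p\colon M\to M_0$, and a principal $\Gamma$-bundle $X\to M$ for some countable group $\Gamma$. We pull back $\rho,R_0,\sigma,h,K_0,K_1$ by $p$, and require the following.
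\begin{enumerate}
\item[(S1)] The bundle is admissible, and the regular level sets of $\rho$ are thick.
\item[(S2)] The action on $X$ extends to an isometric action of a group $G\rhd\Gamma$ with $G/\Gamma$ finite. The nonempty fibers of $p$ are the orbits of $G/\Gamma$.
\item[(S3)] $R\ge R_0-\beta\sigma+h\tau$, for a constant $\beta<\frac14$ and an invariant continuous function $\tau\ge0$.
\item[(S4)] For all $0\le\varphi\in W^{1,1}_{\rm loc}(M)$ and all compact $A\subset K_0$ with $\vol p(A)\le\delta$,
\[
\int_A\varphi\le\theta\int_{K_1}\big(|\nabla\varphi|+(1+\tau)\varphi\big).
\]
\end{enumerate}
\end{definition}

A stage is complete, because $\rho$ is proper and Lipschitz. The goal of this section is the following result.

\begin{proposition}\label{prop:cut}
Every stage contains disjoint invariant closed sets $S$ and $Z$ such that
\begin{enumerate}
\item $\vol p(S\cap K_0)>\delta$;
\item $Z$ is a smooth domain whose boundary has mean curvature at least $h$;
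\item every component of $X\setminus\tilde Z$ has amenable stabilizer in $\Gamma$.
\end{enumerate}
\end{proposition}

Fix a stage. For a compactly supported function $\mu$ on $X$, let $\bar\mu$ be the function on $M$ obtained by summing over fibers. A \emph{pair} $(\mu,J)$ consists of a function $0\le\mu\in C_c^\infty(X)$ and a smooth vector field $J$ on $M$ with $|J|\le\bar\mu$. It is \emph{normalized} if $\int_{K_0}\bar\mu=1$. For $T>0$ and a smooth compactly supported symmetric $2$-tensor $q\ge0$ on $M$, put
\begin{align*}
\cE_T(\mu)&=\int_{X\cap\{|\rho|\le T\}}h|\nabla\mu|+\big(\tfrac1{16}\sigma+\tfrac14h\tau\big)\mu,\\
\ell_q(\mu,J)&=\int_M2h(\tr q)\bar\mu+\big\langle\dv\big((\tr q)g-q\big),J\big\rangle .
\end{align*}

\begin{lemma}\label{lem:dirac}
If $q$ is supported in $\{|\rho|<T\}$, then some normalized pair satisfies $\cE_T(\mu)+\ell_q(\mu,J)<C_0$.
\end{lemma}

\begin{proof}
Choose a smooth function $h_T$ on $\R$ that agrees with $h$ on $(-\infty,T]$, satisfies $|h_T'|\le2|h'|$, and is a negative constant near $+\infty$. We may assume that it has a single, simple zero, at a regular value of $\rho$. Put $k=h_Tg+q$ and $f=\tr k$.

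By admissibility, $X$ has a $\hat\Gamma$-equivariant spin structure. Take two copies of the spinor bundle with opposite Clifford multiplications. On their sum, let $c$ be the Clifford multiplication, $D$ the Dirac operator, and $\Theta$ the involution exchanging the copies. Then $\Theta$ anticommutes with $c$ and $D$.

The equivariant Callias index theorem \cite{Cec,GHM} says that the index of $D+f\Theta$ in $K_0(C_r^*\hat\Gamma)$ equals, up to sign, the equivariant Dirac index of the hypersurface $\tilde N=\{f=0\}$. The Chern character of the Dirac class of $\tilde N$, at the identity conjugacy class, is a nonzero multiple of the image of $\hat A(N)\cap[N]$ in $H_*(\Gamma;\Q)$. By (S1) the index is therefore nonzero. Hence $D+f\Theta$ is not bounded below on $L^2(X)$.

Let $\psi$ be a smooth compactly supported section. Define
\[
\langle J_\psi,e\rangle=\langle c(e)\Theta\psi,\psi\rangle,\qquad \nabla^k_e\psi=\nabla_e\psi-c(ke)\Theta\psi .
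\]
Then $|J_\psi|\le|\psi|^2$ and
\[
|\nabla^k\psi|^2=|\nabla\psi|^2+|k|^2|\psi|^2-\langle k,\nabla J_\psi\rangle .
\]
We also have $(D+f\Theta)^2=\nabla^*\nabla+\frac R4+f^2+c(\nabla f)\Theta$. Integration by parts gives Witten's identity
\begin{equation}\label{eq:witten}
\|(D+f\Theta)\psi\|^2=\int_X|\nabla^k\psi|^2+\big(\tfrac R4+f^2-|k|^2\big)|\psi|^2+\langle\dv(fg-k),J_\psi\rangle .
\end{equation}
Since $q\ge0$,
\[
f^2-|k|^2\ge n(n-1)h_T^2+2(n-1)h\tr q\ge6h_T^2+4h\tr q .
\]

The connection $\nabla^k$ is not metric, so Kato's inequality fails for it. However, an $L^1$ version holds with an error linear in $q$. On $\{|\rho|\le T\}$ we have
\[
\big|\nabla|\psi|^2\big|\le2|\psi||\nabla^k\psi|+2(h+\tr q)|\psi|^2,
\]
and therefore
\[
|\nabla^k\psi|^2\ge h\big|\nabla|\psi|^2\big|-(3h^2+2h\tr q)|\psi|^2 .
\]

Let $\mu=|\psi|^2$, and let $J$ be the sum of $J_\psi$ over fibers. Note that
\[
\dv(fg-k)=(n-1)\nabla h_T+\dv\big((\tr q)g-q\big).
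\]
Substituting into \eqref{eq:witten}, and using \eqref{eq:base} and (S3), we obtain
\[
\|(D+f\Theta)\psi\|^2\ge\cE_T(\mu)+\ell_q(\mu,J)-C_0\int_{K_0}\bar\mu+\int_X\big(\tfrac1{16}\sigma+3h_T^2\one_{\{\rho>0\}}\big)|\psi|^2 .
\]
The coefficient in the last integral has a positive lower bound. So some pair satisfies $\cE_T+\ell_q<C_0\int_{K_0}\bar\mu$. After a small perturbation we have $\int_{K_0}\bar\mu>0$, and we rescale.
\end{proof}

For a vector field $J$, put
\[
\cQ(J)=(\dv J)\,\mathrm{Id}-\mathrm{sym}\,\nabla J .
\]
If $e$ is a unit vector, then $\langle\cQ(J)e,e\rangle$ is the divergence of $J$ along the hyperplane $e^\perp$. This is the rate at which the flow of $J$ expands the area of that hyperplane.

\begin{lemma}\label{lem:field}
There are invariant $\nu,J\in L^1_{\rm loc}(M)$, where $\nu$ is a function and $J$ a vector field, such that
\[
|J|\le\nu,\qquad \cQ(J)\ge2h\nu\,\mathrm{Id}\quad\text{in the sense of distributions}.
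\]
Moreover, $\nu=\lim\bar\mu_i$ in $L^1_{\rm loc}$, where $0\le\mu_i\in C_c^\infty(X)$ and $\cE_i(\mu_i)\le C_0+1$. The set $S=\operatorname{supp}\nu$ satisfies $\vol p(S\cap K_0)>\delta$.
\end{lemma}

\begin{proof}
Let $q_1,q_2,\dots$ be a sequence of nonnegative compactly supported tensors that approximates every such tensor in $C^1$, with supports in a fixed compact set. Given $i$, choose $T\ge i$ so that $q_1,\dots,q_i$ are supported in $\{|\rho|<T\}$.

Consider the set of points of $\R^{i+1}$ that dominate $(\cE_T,\ell_{q_1},\dots,\ell_{q_i})$ coordinatewise for some normalized pair. It is convex. We claim that its closure contains $(C_0,0,\dots,0)$. Otherwise there are $a_j\ge0$ and $\epsilon>0$ such that
\[
a_0\cE_T+\sum_{j\ge1}a_j\ell_{q_j}\ge a_0C_0+\epsilon
\]
on all normalized pairs. Put $a=a_0+\epsilon/C_0$ and $q=\sum a_jq_j/a$. Since $\cE_T\ge0$, we get $\cE_T+\ell_q\ge C_0$, contrary to Lemma \ref{lem:dirac}.

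So there are normalized pairs $(\mu_i,J_i)$ with $\cE_i(\mu_i)\le C_0+1$ and $\ell_{q_j}(\mu_i,J_i)\le1/i$ for $j\le i$. The functions $\bar\mu_i$ are bounded in $W^{1,1}_{\rm loc}$. Along a subsequence, $\bar\mu_i\to\nu$ in $L^1_{\rm loc}$ and $J_i\to J$ weakly, with $|J|\le\nu$ and $\int_{K_0}\nu=1$. In the limit $\ell_q\le0$ for every $q\ge0$, which says that $\cQ(J)\ge2h\nu\,\mathrm{Id}$. Averaging over coset representatives of $G/\Gamma$ makes $\nu$ and $J$ invariant and preserves these properties.

Suppose that $\vol p(S\cap K_0)\le\delta$. Then (S4) and the definition of $\theta$ give $\int_{S\cap K_0}\bar\mu_i\le\frac12$ for large $i$. But these integrals tend to $1$.
\end{proof}

Next we smooth $J$. The error must be small compared with the smoothed $\nu$, even at the edge of its support. The Gauss lemma makes this possible.

Let $g^\sharp=\varepsilon^{-2}g$ with $\varepsilon=\varepsilon_1^2$, where $\varepsilon_1>0$ is invariant and small in the fine $C^5$ topology. Put $\alpha=(n-1)\,d\log\varepsilon$, so that
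\[
\cQ(J)=\cQ^\sharp(J)+\alpha(J)\,\mathrm{Id}.
\]
The formulas for a conformal change show that the following hold on every $g^\sharp$-ball of radius $2$, with all norms taken in $g^\sharp$.
\begin{itemize}
\item The exponential map is a diffeomorphism onto the ball.
\item The functions $\varepsilon,h,\sigma$ are constant up to a factor $1+o(1)$.
\item $\alpha=o(1)$ and $\nabla^\sharp\alpha=o(\varepsilon h)$.
\item The curvature of $g^\sharp$ and its first two derivatives are $o(\varepsilon h)$.
\end{itemize}
Here $o(1)$ can be made uniformly as small as we wish.

Fix a smooth radial probability density on $\R^n$ that is positive exactly on the open unit ball. Let $\varphi_s$ be its rescaling to radius $s\le1$. For a tensor field $A$, define
\[
\cM_sA(x)=\int_{T_xM}\varphi_s(v)\,\Pi_v^{-1}A(\exp_xv)\,dv .
\]
The exponential map, the parallel transport $\Pi_v$ and the measure are those of $g^\sharp$. Let $d$ be the $g^\sharp$-distance to $S$.

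\begin{lemma}\label{lem:smooth}
The fields $J_s=\cM_sJ$ and $\nu_s=\cM_s\nu$ are smooth, and
\begin{equation}\label{eq:smooth}
\{\nu_s>0\}=\{d<s\},\qquad |J_s|\le\tfrac{11}{10}\nu_s,\qquad\cQ(J_s)\ge\tfrac{19}{10}h\nu_s\,\mathrm{Id}.
\end{equation}
If $\phi$ is a Lipschitz function with $|\phi|+|d\phi|^\sharp\le1$, then
\begin{equation}\label{eq:hess}
\cQ(\nabla^\sharp\cM_s\phi)=\cM_s\cQ(\nabla^\sharp\phi)+o(\varepsilon h).
\end{equation}
\end{lemma}

\begin{proof}
We compute in $g^\sharp$, first for smooth $A$. Move $x$ in a unit direction $e$, keeping $v$ parallel. Then $\exp_xv$ moves with velocity $Y(1)$, where $Y$ is the Jacobi field with $Y(0)=e$ and $Y'(0)=0$.

The vector $Y(1)-\Pi_ve$ is orthogonal to the geodesic. By the Gauss lemma it equals $d(\exp_x)_v\,z(v)$, with $z(v)\perp v$. The field $z$ and its derivatives up to order two are $o(\varepsilon h)$. Thus
\[
\nabla_e\cM_sA-(\cM_s\nabla A)(e)=\int\varphi_s\,\partial_{z}\big(\Pi_v^{-1}A(\exp_xv)\big)\,dv+\text{holonomy terms},
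\]
where the holonomy terms are linear in $A$ and in the curvature. Since $\varphi_s$ is radial, $\partial_z\varphi_s=0$. Integrating by parts gives
\begin{equation}\label{eq:comm}
\nabla\cM_sA-\cM_s\nabla A=\int\varphi_s(v)\,B(x,v)\,\Pi_v^{-1}A(\exp_xv)\,dv,
\end{equation}
where $B$ and its first derivatives are $o(\varepsilon h)$. By approximation this holds for $A\in L^1_{\rm loc}$.

Since $|J|^\sharp\le\nu/\varepsilon$, we get $\cQ(J_s)=\cM_s\cQ(J)+o(h)\nu_s$. This gives \eqref{eq:smooth}. For \eqref{eq:hess}, apply \eqref{eq:comm} to $\phi$, differentiate, and apply it again to $\nabla\phi$.
\end{proof}

\begin{lemma}\label{lem:amenable}
Let $U=\{d<1\}$. Every component of $\tilde U$ has amenable stabilizer in $\Gamma$.
\end{lemma}

\begin{proof}
Fix $t_1,\epsilon>0$. For large $T$ put
\[
\zeta(t)=\min\{(h(t)-h(T))_+,\ (t+T)_+\}.
\]
Then $\zeta$ is supported in $[-T,T]$, $\zeta\le h$, and $|\zeta'|/\sigma$ is bounded independently of $T$. Since $\int_0^\infty h=\infty$, for large $T$ there is a smooth cutoff $\chi\ge0$ with
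\[
\operatorname{supp}\chi\subset(-T,T),\qquad\chi=1\text{ on }[-t_1,t_1],\qquad|\chi'|\le\epsilon\zeta .
\]
Take $\pm T$ to be regular values of $\rho$, and let $\Omega=\{|\rho|\le T\}$.

Consider the compactly supported Lipschitz functions $u\ge0$ on $\tilde\Omega$ with $\bar u=1$. No boundary condition is imposed. Let $u_j$ be a minimizing sequence for $\int_{\tilde\Omega}|\nabla u|$ in this class. We use two variations.

First, compose $u_j$ with the time-$s$ flow of $\chi J_1$. This preserves the class. It changes the integral by
\[
-s\int\dv_{\ker du_j}(\chi J_1)\,|\nabla u_j|+O(s^2),
\]
uniformly in $j$. Let $j\to\infty$ and then $s\to0$. By \eqref{eq:smooth},
\begin{equation}\label{eq:var1}
\limsup_j\int(\chi h-2\epsilon\zeta)\,\nu_1|\nabla u_j|\le0 .
\end{equation}

Second, let $\xi\ge0$ be a compactly supported Lipschitz function on $\tilde\Omega$. For small $s>0$, the function $(1-s\bar\xi)u_j+s\xi$ is in the class. Since $\int u_j|\nabla\bar\xi|\le\int|\nabla\xi|$, minimality gives
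\begin{equation}\label{eq:var2}
\limsup_j\int\bar\xi\,|\nabla u_j|\le2\int|\nabla\xi| .
\end{equation}
Apply this to $\xi=\zeta\,\cM_1\mu_i$, with $\mu_i$ from Lemma \ref{lem:field}. As $i\to\infty$, $\bar\xi$ converges uniformly to $\zeta\nu_1$. We have $|\nabla\cM_1\mu_i|\le2\cM_1|\nabla\mu_i|$. So the bound on $\cE_i(\mu_i)$ gives $\int|\nabla\xi|\le C_1$ for large $i$, with $C_1$ independent of $T$, $t_1$ and $\epsilon$. Combining \eqref{eq:var1} and \eqref{eq:var2},
\[
\limsup_j\int_{\{|\rho|\le t_1\}}h\nu_1|\nabla u_j|\le4C_1\epsilon .
\]

Now let $t_1\to\infty$ and $\epsilon\to0$. Since $\nu_1>0$ on $U$, we obtain a sequence, again called $u_j$, with $\int_{\tilde K}|\nabla u_j|\to0$ for every compact $K\subset U$.

Fix a small ball $b$ in a component of $\tilde U$. Let $m_j(\gamma)$ be the mean of $u_j$ on $\gamma b$. Then $m_j$ is a probability measure on $\Gamma$. If $\gamma_0$ stabilizes the component, choose a compact connected smooth domain $\Delta\subset\tilde U$ containing $b$ and $\gamma_0b$. The Poincar\'e inequality on $\Delta$ gives
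\[
\sum_\gamma|m_j(\gamma\gamma_0)-m_j(\gamma)|\le C_\Delta\sum_\gamma\int_{\gamma\Delta}|\nabla u_j|\longrightarrow0 .
\]
By Reiter's criterion, the stabilizer is amenable.
\end{proof}

It remains to find a smooth mean convex wall in $U\setminus S$.

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Let $0<s\le1$. Suppose that a smooth domain lies locally in $\{d\ge s\}$, and that its boundary touches $\overline{\{d<s\}}$ at a point $x$. We claim that its mean curvature at $x$, with respect to $g$, is at least $\frac32h$.

If not, we increase its principal curvatures so that $x$ is the only contact point and $|H|<\frac32h$ near $x$. Some nearby parallel hypersurface $\Sigma$ then meets $\{d<s\}$ in a nonempty relatively compact set. By \eqref{eq:smooth},
\[
\tfrac{19}{10}\int_\Sigma h\nu_s\le\int_\Sigma\dv_\Sigma J_s=\int_\Sigma H\langle J_s,\bn\rangle\le\tfrac{33}{20}\int_\Sigma h\nu_s .
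\]
This is impossible, and the claim follows.

We now work in $g^\sharp$ on $\{\frac14<d<1\}$. There $d$ is semiconcave, with $\nabla^2d\le5$. So it is twice differentiable almost everywhere, with $|\nabla d|=1$ and $\nabla^2d(\nabla d,\cdot)=0$. Let $k_1,\dots,k_{n-1}\ge-5$ be the eigenvalues of $-\nabla^2d$ on $(\nabla d)^\perp$. Applying the claim to superlevel sets of paraboloids touching $d$ from below gives
\[
\sum k_i-\alpha(\nabla d)\ge\tfrac32\varepsilon h\quad\text{a.e.}
\]

Let $\phi=e^{-5nd}$. The eigenvalues of $\nabla^2\phi/|\nabla\phi|$ are $5n,k_1,\dots,k_{n-1}$. The sum of any $n-1$ of them is either $\sum k_i$ or at least $10$. Hence
\[
\cQ(\nabla^\sharp\phi)\ge\tfrac32\varepsilon h\,|d\phi|^\sharp\,\mathrm{Id}\quad\text{on }\{\tfrac14<d<1\}.
\]
This also holds in the sense of distributions, since the singular part of $\nabla^2\phi$ is nonnegative.

On this set $|d\phi|^\sharp$ is bounded below by a constant depending only on $n$. So by \eqref{eq:hess}, the smooth invariant function $\phi_1=\cM_{1/20}\phi$ satisfies
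\[
\cQ(\nabla^\sharp\phi_1)\ge\varepsilon h\,|d\phi_1|^\sharp\,\mathrm{Id}=h\,|\nabla^\sharp\phi_1|_g\,\mathrm{Id}\quad\text{on }\{\tfrac13<d<\tfrac23\}.
\]
Choose a regular value $a$ of $\phi_1$ close to $e^{-5n/2}$, and put $Z=\{\phi_1\le a\}$. Then
\[
\{d\ge\tfrac23\}\subset Z\subset\{d>\tfrac13\},\qquad\partial Z\subset\{\tfrac13<d<\tfrac23\}.
\]
The field $\nabla^\sharp\phi_1$ is an outward normal field along $\partial Z$. So the last inequality, applied to $T\partial Z$, says that $H\ge h$. The remaining assertions follow from Lemmas \ref{lem:field} and \ref{lem:amenable}, since $M\setminus Z\subset U$.
\end{proof}

\section{Proof of the obstruction theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that $\partial E$ is thick. If $n$ is even, replace $E$ by $E\times\mathbb S^1$ and $\Gamma$ by $\Gamma\times\Z$. This preserves slow decay, and by the K\"unneth formula it preserves admissibility and thickness. So we may assume that $n$ is odd. Then $M_0$ is a stage, with $p=\mathrm{id}$, $G=\Gamma$, $\beta=0$ and $\tau=0$.

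Given a stage $M$, take $S$ and $Z$ from Proposition \ref{prop:cut}. Choose $\beta<\beta'<\frac14$. Let $M'$ be the double of $Z$, with the metric of Proposition \ref{prop:metric} for $\varsigma=(\beta'-\beta)\sigma$. Put
\[
p'=p\circ\pr,\qquad\tau'=\tau\circ\pr+|\nabla\eta|+\frac{1-\eta^2}{\theta}.
\]
Conditions (S1) and (S2) follow from Proposition \ref{prop:top}, and (S3) from Proposition \ref{prop:metric}.

We check (S4) on each of the two sheets of $M'$, viewed as a graph over $Z$. There $dV=\eta\,dV'$, and $|d\psi|\,dV\le|d\psi|'\,dV'$ for every function $\psi$. By density we may take $\varphi$ smooth. Since $\eta$ vanishes on $\partial Z$, the function $\eta\varphi$ extends by zero to an element of $W^{1,1}_{\rm loc}(M)$. If $\vol p'(A)\le\delta$, then (S4) for $M$ gives
\[
\int_A\eta^2\varphi\,dV'=\int_{\pr A}\eta\varphi\,dV\le\theta\int_{K_1}\big(|d\varphi|'+(1+\tau+|d\eta|')\varphi\big)\,dV' .
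\]
Adding $\int_A(1-\eta^2)\varphi\,dV'$ gives (S4) for $M'$, with the same $\theta$ and $\delta$.

Thus $M'$ is a stage. The sets $S$ and $Z$ are disjoint unions of fibers of $p$, and $p'(M')=p(Z)$. Therefore
\[
\vol\big(p'(M')\cap K_0\big)<\vol\big(p(M)\cap K_0\big)-\delta .
\]
The construction can be repeated indefinitely, while $K_0\subset M_0$ has finite volume. This is a contradiction.
\end{proof}

To deduce Theorem \ref{thm:main}, we show that the aspherical manifolds in question are thick. For a nonempty $\Gamma$-set $P$, let $I$ be the kernel of the augmentation $\Q P\to\Q$. There are exact sequences
\begin{equation}\label{eq:koszul}
0\to I\to\Q P\to\Q\to0,\qquad0\to\Lambda^2I\to\Lambda^2\Q P\to I\to0,
\end{equation}
where $x\wedge y\mapsto y-x$. Let $b_P\in H^1(\Gamma;I)$ be the class of the first. It vanishes exactly when $P$ has a finite orbit. The connecting map of the second sends $b_P$ to the class of
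\[
\omega_P(x,y,z)=(y-x)\wedge(z-x)\in\Lambda^2I .
\]

\begin{lemma}\label{lem:thick}
Let $Y^m$ be a closed oriented aspherical manifold with nonamenable fundamental group $\Gamma$. If every amenable subgroup of $\Gamma$ is virtually polycyclic, then $Y$ is thick.
\end{lemma}

\begin{proof}
Let $P$ be the disjoint union of the sets $\Gamma/A$ over all amenable subgroups $A$. By Poincar\'e duality it suffices to show that $[\omega_P]\ne0$.

Suppose that $[\omega_P]=0$. Then $b_P$ lifts to
\[
H^1(\Gamma;\Lambda^2\Q P)\cong H_{m-1}(\Gamma;\Lambda^2\Q P)\cong\bigoplus H_{m-1}(\Gamma_{\{x,y\}};\Q^{\pm}).
\]
The sum is over orbits of two-element subsets of $P$, and $\Q^\pm$ is the sign representation.

Each $\Gamma_x$ has infinite index, so it is the fundamental group of a noncompact aspherical $m$-manifold. Its Hirsch length is therefore at most $m-1$. A summand above can thus be nonzero only if $\Gamma_x$ and $\Gamma_y$ are commensurable, of Hirsch length $m-1$. Let $P_1$ be the quotient of $P$ that identifies all such pairs $x,y$. The nonzero summands map to zero in the cohomology of the augmentation kernel of $P_1$. Hence $b_{P_1}=0$, and $P_1$ has a finite orbit.

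After passing to a subgroup of finite index, we may therefore assume that $\Gamma$ commensurates a polycyclic subgroup $A$ of Hirsch length $m-1$. The coset graph of $\Gamma/A$ is connected, locally finite and vertex transitive. Its ends correspond to the deep components of the complement of a large neighborhood of an $A$-orbit in the universal cover of $Y$. By coarse Alexander duality \cite{KK}, there are exactly two.

A group acting transitively on a locally finite two-ended graph maps onto $\Z$ or the infinite dihedral group, with a kernel whose orbits are finite. This kernel is virtually contained in $A$. So $\Gamma$ is amenable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to a double cover, we may assume that $Y$ is oriented. Since $Y=B\pi_1(Y)$, the class $w_2(Y)$ defines a central extension. By \cite{Kas,STU}, the projection $Y\times[0,\infty)\to Y$ is admissible. By Theorem \ref{thm:general} and Lemma \ref{lem:thick}, $\pi_1(Y)$ is amenable, and hence virtually polycyclic.
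\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:npc}]
Amenable subgroups of the fundamental group of a closed nonpositively curved manifold are finitely generated and virtually abelian \cite{BSch}. Assume (1), and apply Theorem \ref{thm:main} to $Y$ or to $Y\times\mathbb S^1$. Then $\pi_1(Y)$ is virtually abelian, so $Y$ is flat by the flat torus theorem.

If $Y$ is flat, the metric $dr^2+(1+r)^{2/n}g_Y$ on $Y\times[0,\infty)$ has $R=\frac{n-1}{n}(1+r)^{-2}$. For $Y\times\R^2$, the construction of \cite[Section 2]{Chen} applies with $Y$ in place of the flat torus. So (3) implies (2), and clearly (2) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arith}]
Let $\Gamma$ be the arithmetic group, and let $Y$ be the boundary of the Borel--Serre compactification. The preimage of $Y$ in the universal cover is homotopy equivalent to the rational Tits building \cite{BS}. In $\Q$-rank two this is a connected graph. So $Y$ is aspherical, and $\pi_1(Y)$ maps onto $\Gamma$ with free kernel.

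Amenable subgroups of $\Gamma$ are virtually polycyclic, by the theorems of Tits and Mal'cev. Amenable subgroups of a free group are cyclic. Hence amenable subgroups of $\pi_1(Y)$ are virtually polycyclic. Linear groups are exact \cite{GHW}, and exactness passes to extensions, so $\pi_1(Y)$ coarsely embeds in Hilbert space. Since $\pi_1(Y)$ is not amenable, the result follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Assume (1). If $\Gamma$ is finite, (3) is trivial. Otherwise let $P$ be the set of maximal two-ended subgroups, with the conjugation action. Every amenable subgroup has a finite orbit in $P$. Points have two-ended stabilizers, and pairs of distinct points have finite stabilizers. Hence, for $k\ge2$,
\[
H_k(\Gamma;\Q P)=0,\qquad H_{k-1}(\Gamma;\Lambda^2\Q P)=0 .
\]
By \eqref{eq:koszul}, the cap product with $[\omega_P]$ is injective on $H_k(\Gamma;\Q)$ for $k\ge2$. Hyperbolic groups coarsely embed in Hilbert space, so Theorem \ref{thm:general} gives (3).

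Assume (3). Rationally, $\Omega_*^{\rm spin}(B\Gamma)$ is the tensor product of the polynomial ring on $K3,\mathbb{HP}^2,\mathbb{HP}^3,\dots$ with $H_*(\Gamma;\Q)$. The classes in the second factor are represented by stably framed manifolds $Q\to B\Gamma$. By (3), a positive multiple of $x$ is represented by a disjoint union of products with a quaternionic projective factor and products $(K3)^j\times Q$ with $\dim Q\le1$. This union has a metric $g$ with $R_g\ge0$. The metric $dr^2+(1+r)^{2/n}g$ then proves (2). Finally, (2) implies (1).
\end{proof}

\end{document}
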